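\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Maximum Density and Stability in a Gas-Kinetic\\ Model of Dense Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Enskog-like traffic models represent the size of vehicles by an interaction
rate which diverges at the maximum density. We determine when this divergence
prevents overcrowding. The model is Paveri-Fontana's equation with velocity
diffusion and a distribution of interaction distances. Its rate grows like
$(1-n)^{-\nu}$, where $n$ is the occupancy of the road ahead. For $\nu\ge2$,
solutions exist for all times, keep $n<1$, and form no shocks. The occupancy
estimate carries over to macroscopic closures, including the Gaussian one. The
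exponent is sharp: for $\nu<2$ and drivers with a top speed, full occupancy can
be reached in finite time. For a square-root velocity noise, the equilibrium and
the threshold of the long-wave instability are calculated exactly, and short
waves are shown to be damped at every density. No closure assumption enters
these results for the kinetic equation.
\end{abstract}

\section{Introduction}

Gas-kinetic theory connects the behavior of drivers with the macroscopic
dynamics of freeway traffic \cite{PH,PF}. It leads to a {\em continuity
equation} for the density $\rho(r,t)$ and to a balance equation for the flow
$Q=\rho V$,
\begin{equation}
 \frac{\partial\rho}{\partial t}+\frac{\partial Q}{\partial r}=0,\qquad
 \frac{\partial Q}{\partial t}+\frac{\partial}{\partial r}(\rho V^2+\rho\Theta)
 =\rho\,\frac{\bar v_0-V}{\tau}-{\cal B}.
\label{macro}
\end{equation}
Here $V$ is the {\em mean velocity}, $\Theta$ the {\em velocity variance},
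$\bar v_0$ the mean desired velocity, $\tau$ the {\em relaxation time}, and
${\cal B}$ the {\em braking term}.

Helbing \cite{H96} specified these equations for dense traffic by means of
Enskog's theory, and he tested the outcome against a list of consistency
criteria. We group them as follows:
\begin{itemize}
\item Velocities must stay non-negative. Mean velocity and variance should
decrease with density and vanish together at the maximum density $\rho_{\max}$.
\item Vehicles must not be packed more densely than their size allows.
\item Density waves should not become discontinuous, and the smoothing mechanism
should follow from the model.
\item Homogeneous flow should be unstable at medium densities, but stable at low
and extreme ones.
\end{itemize}
The derivation in Ref.\ \cite{H96} uses a Gaussian closure and a truncated
gradient expansion. The bound on the density is attributed to a singularity of
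the pressure, but is not proved. Moreover, the resulting equations have an
unphysical instability at large wave numbers.

Here we avoid both approximations and treat the criteria as statements to be
proved for the kinetic equation. The main result concerns the second criterion:
{\em a pole of second order in the interaction rate protects against
overcrowding, and a pole of lower order does not.} After reviewing earlier work
(Sec.\ \ref{hist}), we formulate the model and construct its solutions
(Sec.\ \ref{model}), and we calculate its equilibrium (Sec.\ \ref{imp}). The
main result and the stability analysis follow in Sec.\ \ref{high}.

\section{Earlier models of dense traffic}\label{hist}

The previous approaches differ mainly in what they give up in order to control
high densities:
\begin{itemize}
\item Helbing \cite{H96} multiplied the interaction rate by
$\chi=1/(1-\rho s)$, with the space requirement $s=1/\rho_{\max}+TV$ and a safe
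time headway $T$. Other Enskog-like and non-local equations are due to Klar and
Wegener \cite{KW}, Dimarco and Tosin \cite{DT}, and Chiarello and Tosin
\cite{CT}. In these works the macroscopic equations are obtained formally.
\item Treiber, Hennecke, and Helbing \cite{THH} removed the gradient expansion.
Their non-local gas-kinetic-based (GKT) model keeps the Gaussian closure and
takes $\Theta/V^2$ from data. Its rate diverges like
$(1-\rho/\rho_{\max})^{-2}$. This exponent was chosen to fit the time headway of
{\em homogeneous} traffic.
\item Choi and Yun \cite{CY} proved global existence for a variant of
Paveri-Fontana's equation. Their vehicles are point-like, so there is no maximum
density.
\item Density bounds are known for discrete kinetic models. Fermo and Tosin
\cite{FT} discretize position and velocity and limit the flux into each cell.
Borsche and Klar \cite{BK} discretize the velocity, expand the braking term in
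gradients, and replace its local part by a relaxation term. In the recent
extension of their model to several vehicle classes, the physical state space
is no longer invariant \cite{MGK}.
\item In the Aw-Rascle model \cite{AR} the sum of velocity and a pressure is
transported, and a singular pressure then bounds the density \cite{BDDR}. For
finitely many particles with singular velocity alignment, conditions for
collision avoidance are given in Refs.\ \cite{CCMP,CFP}. These arguments do not
apply to a distribution of velocities with random braking, but they suggested
the functional used in Sec.\ \ref{safe}.
\item Gamma distributions solve Paveri-Fontana's equation for a modified
acceleration law \cite{VM}. Negative Chapman-Enskog diffusion has been used to
detect instabilities in relaxation models \cite{HPRV}.
\end{itemize}
We know of no earlier proof of a density bound for a traffic equation with
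continuous positions and velocities and the full binary braking term, and of no
result on the singularity it requires.

\section{An Enskog-like gas-kinetic traffic model}\label{model}

Consider a ring road of length $L$ with $N$ vehicles. Their {\em phase-space
density} $\hat\rho(r,v,v_0,t)$ depends on the velocity $v\ge0$ and the desired
velocity $v_0\in[0,V_0]$. It may be a measure in $v$ and $v_0$. We write
$f=\int dv_0\,\hat\rho$, so that $\rho=\int f\,dv$, $Q=\int vf\,dv$, and
$\rho\Theta=\int(v-V)^2f\,dv$.

In Ref.\ \cite{H96} a driver reacts to the traffic at a single distance. We let
this distance vary, with a probability density $\omega(y)$ of bounded variation.
It vanishes outside $[l_0,l_1]$, where $l_0>0$ is the {\em vehicle length} and
$3l_1\le L$, and it has the mean $s=1/\rho_{\max}$. With
$\Omega(y)=\int_y^\infty\omega$, the {\em traffic ahead} and the {\em occupancy}
are
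\begin{equation}
 f_{\rm a}(r,v,t)=\int_0^{l_1}\!\omega(y)f(r+y,v,t)\,dy,\qquad
 n(r,t)=\int_0^{l_1}\!\Omega(y)\rho(r+y,t)\,dy .
\label{ahead}
\end{equation}
The moments of $f_{\rm a}$ are called $\rho_{\rm a}$ and
$Q_{\rm a}=\rho_{\rm a}V_{\rm a}$.

The occupancy is the expected number of vehicles inside a driver's space
requirement. It generalizes the weighted density of Percus' theory of hard rods
\cite{Percus} and equals $\rho/\rho_{\max}$ in homogeneous traffic. Since
$\Omega=1$ on $[0,l_0]$ and $\int\Omega=s$, the condition $n<1$ implies
\begin{equation}
 \int_r^{r+l_0}\!\rho\,dr'<1,\qquad
 \int_r^{r+R}\!\rho\,dr'\le\rho_{\max}(R+l_1)\quad\mbox{for all }R>0 .
\label{pack}
\end{equation}
(For the second inequality, integrate $n$ over $[r-l_1,r+R]$.) This is the form
which a packing constraint takes for an ensemble density. As for hard rods,
$\rho$ itself may have higher peaks on scales below $l_0$.

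The kinetic equation reads
\begin{equation}
 \frac{\partial\hat\rho}{\partial t}+v\frac{\partial\hat\rho}{\partial r}
 +\frac{\partial}{\partial v}\Big(\frac{v_0-v}{\tau}\hat\rho\Big)
 -\frac12\frac{\partial^2({\cal D}\hat\rho)}{\partial v^2}
 =\kappa(n)\,J(\hat\rho,f_{\rm a}),
\label{kin}
\end{equation}
with Paveri-Fontana's interaction term
\begin{equation}
 J(g,g')(v)=g'(v)\!\int\!(w-v)_+\,g(w)\,dw-g(v)\!\int\!(v-w)_+\,g'(w)\,dw
\end{equation}
and $x_+=\max(x,0)$. The {\em interaction factor} $\kappa=(1-p)\chi$ combines
the overtaking probability $p$ with the Enskog factor. Throughout we assume:
\begin{itemize}
\item $\tau$ is constant. $\kappa\ge0$ is non-decreasing and locally Lipschitz
on $[0,1)$.
\item The {\em diffusion function} ${\cal D}(v)\ge0$ is locally Lipschitz,
vanishes at $v=0$, and grows at most quadratically. This includes
${\cal D}=2\alpha v^2/\tau$ from Ref.\ \cite{H96}.
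\item Initially $\max_r n<1$, and $\hat\rho$ is {\em dominated} by a measure $F$
with $\|F\|_3<\infty$. By this we mean $\hat\rho\le dr\,F(dv,dv_0)$, and
$\|F\|_j=\int(1+v^j)\,dF$.
\end{itemize}

\subsection{Construction of solutions}

We use the standard interpretation of a nonlinear kinetic equation as a Markov
process \cite{Sz}. Any time-dependent measure of mass $N$ defines an {\em
environment} $(f_{\rm a},n)$ by Eq.\ (\ref{ahead}). A {\em test vehicle} in this
environment obeys
\[
 dr=v\,dt,\qquad dv=\frac{v_0-v}{\tau}\,dt+\sqrt{{\cal D}(v)}\,dW,
\]
where $W$ is a Brownian motion, and it brakes from $v$ to $w$ at the rate
$\kappa(n)(v-w)_+f_{\rm a}(r,dw,t)$. We call $\hat\rho$ a {\em solution} if
$\hat\rho/N$ is the law of a test vehicle in the environment $\hat\rho$. By
It\^o's formula it then satisfies Eq.\ (\ref{kin}) weakly.

In the next three steps, $\kappa(n)$ is replaced by the bounded Lipschitz
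function $\kappa(\min(n,1-\epsilon))$. Constants $C$ may depend on $\epsilon$,
the data, and a fixed time horizon.

{\em Existence and uniqueness.} Between braking events the velocity equation has
a pathwise unique non-negative solution, because $\sqrt{\cal D}$ is locally
H\"older continuous of order $1/2$ \cite{YW}. Braking occurs at a rate of at
most $Cv$ and only lowers $v$. Hence the first three moments of $v$ are bounded
uniformly in the environment, and the number of events is finite.

For two environments $g,g'$, the braking rates differ in total mass by at most
$Cv\|g_t-g'_t\|_{\rm TV}$, since $\omega$ and $\Omega$ are bounded. Give two
test vehicles the same initial state and Brownian motion, and let them brake
together at the minimum of the two rates. They separate before time $t$ with
probability at most $C\int_0^t\|g_{t'}-g'_{t'}\|_{\rm TV}\,dt'$. This bounds the
distance between their laws, so Picard iteration gives a unique solution.

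{\em Bounded moments.} We claim that the evolution in the environment $\hat\rho$
maps a measure dominated by $F$ to one dominated by some $F'$ with
$\|F'\|_j\le C\|F\|_j$, for $j=2,3$. The motion without braking has this
property, because $v$ then evolves independently of $r$, and $dr$ is translation
invariant. Further, $f_{\rm a}(r,dw)\le\|\omega\|_\infty\bar f(dw)$, where
$\bar f=\int f\,dr$ has a bounded third moment. The gain term of a measure
dominated by $F$ is therefore dominated by
$C\bar f(dw)\int_v v\,F(dv,dv_0)$. Drop the loss term and argue by induction:
the vehicles which have braked exactly $m$ times are dominated by a measure of
norm at most $C\|F\|_j(Ct)^m/m!$. Summation over $m$ proves the claim.

In particular, $\rho$, $Q$, and $\rho V^2+\rho\Theta$ are bounded. It\^o's
formula gives Eqs.\ (\ref{macro}) in the weak sense, with $\bar v_0\le V_0$ and
\begin{equation}
 {\cal B}=\kappa(n)\iint(v-w)_+^2\,f(v)f_{\rm a}(w)\,dv\,dw .
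\label{brake}
\end{equation}
From $\Omega'=-\omega$, $\Omega(0)=1$, and the continuity equation we get
\begin{equation}
 \frac{\partial n}{\partial r}=\rho_{\rm a}-\rho,\qquad
 \frac{\partial n}{\partial t}=Q-Q_{\rm a},
\label{dn}
\end{equation}
so $n$ is Lipschitz in $r$ and $t$.

{\em Absence of shocks.} Call the data {\em Lipschitz} if
$|\hat\rho(r+y,\cdot,0)-\hat\rho(r,\cdot,0)|$ is dominated by $|y|F$ for all
$y$. We compare the solution with its translate by $y$. By the preceding claim,
the difference of the data contributes a term dominated by a measure with
$\|\cdot\|_2\le C|y|$.

It remains to evolve the same data in the two environments. Let $F_t$ dominate
the solution, and let $\bar F_t$ be its velocity marginal. Since $n$ is
Lipschitz and $\omega$ has bounded variation, the two braking rates differ by at
most $C|y|\,v\,\bar F_t(dw)$. Coupled vehicles therefore separate with an
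intensity of at most $C|y|\,dr\,vF_t(dv,dv_0)\bar F_t(dw)$. After separation
they continue from the velocities $v$ and $w$, each in its own environment. As
$\|F_t\|_3$ is bounded, the claim shows that this contribution is also dominated
by a measure with $\|\cdot\|_2\le C|y|$.

Solutions with different $\epsilon$ coincide as long as $n$ stays below both
cutoffs. Removing the cutoff, we arrive at:

\begin{proposition}\label{loc}
Eq.\ (\ref{kin}) has a unique solution with $n<1$ on a maximal interval
$[0,t_*)$. Its velocities are non-negative. On compact subintervals, $\rho$,
$Q$, and $\rho V^2+\rho\Theta$ are bounded, and for Lipschitz data they are
Lipschitz in $r$. If $t_*<\infty$, then $\sup_{t<t_*}\max_r n=1$.
\end{proposition}

\section{Imperfect driving}\label{imp}

The following noise, due to Feller \cite{Feller}, makes the equilibrium exactly
solvable. In this section and in Sec.\ \ref{stab} only, we set
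\begin{equation}
 v_0\equiv V_0,\qquad {\cal D}(v)=2\sigma v,\qquad \sigma=\alpha V_0/\tau,
 \qquad 0<\alpha<1 .
\label{feller}
\end{equation}
At $v=V_0$ it agrees with the noise of Ref.\ \cite{H96}. Let
\[
 {\cal L}g=-\partial_v[(V_0-v)g]/\tau+\sigma\,\partial_v^2(vg),\qquad
 \mu=\rho\,\kappa(\rho s)>0 .
\]
For a probability distribution $P$ with mean $V$ we have $J(P,P)=(V-v)P$. Thus
$f=\rho P$ is a homogeneous stationary state if and only if
${\cal L}P+\mu(V-v)P=0$. For $\tilde P(z)=\int e^{-zv}P\,dv$ this becomes
\[
 (\mu V-zV_0/\tau)\,\tilde P=(\sigma z^2+z/\tau-\mu)\,\tilde P' .
\]
Let $\gamma$ be the positive root of $\sigma\gamma^2+\gamma/\tau=\mu$. Setting
$z=\gamma$ forces
\begin{equation}
 V=\frac{\gamma V_0}{\tau\mu}=\frac{V_0}{1+\alpha V_0\gamma}.
\label{gam}
\end{equation}
After cancelling $z-\gamma$, the equation integrates to
$\tilde P=(1+\alpha Vz)^{-1/\alpha}$. This is the transform of a Gamma
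distribution which does have the mean $V$. Eliminating $\gamma$ gives:

\begin{proposition}\label{eq}
Under (\ref{feller}), the only homogeneous equilibrium of density $\rho$ with a
finite mean velocity is
\begin{equation}
 P\propto v^{1/\alpha-1}e^{-v/(\alpha V)},\qquad \Theta=\alpha V^2,\qquad
 V_0-V=\tau\alpha\mu V^2 .
\label{equil}
\end{equation}
\end{proposition}

\subsection{Choice of the interaction factor}

The variance law which the GKT model takes from data is thus exact here, with a
constant prefactor. If we adopt the interaction factor of that model \cite{THH},
\begin{equation}
 \kappa(n)=\frac{V_0T^2}{\tau\alpha s}\,\frac{n}{(1-n)^2},
\label{gkt}
\end{equation}
we also recover its velocity-density relation,
\begin{equation}
 \frac1\rho=s+\frac{TV}{\sqrt{1-V/V_0}} .
\label{fd}
\end{equation}
The next section shows that the exponent 2 in Eq.\ (\ref{gkt}) has a dynamical
meaning as well.

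\section{Dynamics at high densities}\label{high}

A rough argument indicates what to expect. Behind a standing queue, the
acceleration $V_0/\tau$ competes with the mean deceleration
$\kappa\rho_{\rm a}v^2$. Vehicles should therefore creep forward with
$v\propto\kappa^{-1/2}$, and the time to reach $n=1$ should be proportional to
$\int^1\!\sqrt\kappa\,dn$. We now prove the corresponding statements, for
arbitrary desired velocities.

\subsection{Poles of second order}\label{safe}

Assume $\kappa(n)\ge\kappa_0(1-n)^{-2}$ for $n\ge n_0$, where $\kappa_0>0$.
Increasing $n_0<1$ if necessary, we may suppose $1-n_0\le\kappa_0/4$. Put
$\Psi(n)=[1-\max(n,n_0)]^{-2}$. Then $\Psi'=0$ for $n<n_0$, and
\begin{equation}
 \Psi'\le\frac{\kappa\Psi}{2},\qquad
 \frac{\Psi'^2}{2\kappa\Psi}\le\frac{2}{\kappa_0}\Psi\qquad\mbox{for }n>n_0 .
\label{psi}
\end{equation}
We study the functional
\begin{equation}
 H(t)=\int(V_0\rho+Q)\,\Psi(n)\,dr=\iint\varphi(v)\,\Psi(n)\,f\,dv\,dr,
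 \qquad\varphi(v)=V_0+v .
\end{equation}
It is large if many vehicles see a crowded road, and it decreases when they
brake.

On compact subintervals of $[0,t_*)$, the function $\Psi(n)$ is Lipschitz and
all terms of Eqs.\ (\ref{macro}) are bounded. By mollification, $\Psi(n)$ is an
admissible test function. Eq.\ (\ref{dn}) gives
\begin{align*}
 \int\varphi(v)\Big(\frac{\partial n}{\partial t}
 +v\frac{\partial n}{\partial r}\Big)f\,dv
 &=\int\varphi(v)\big[\rho_{\rm a}(v-V_{\rm a})-\rho(v-V)\big]f\,dv\\
 &=\iint\varphi(v)(v-w)f(v)f_{\rm a}(w)\,dv\,dw-\rho^2\Theta .
\end{align*}
The last term comes from overtaking. It has the favorable sign because $\varphi$
is increasing, and we drop it. The relaxation term contributes at most
$\int\Psi\rho V_0\,dr/\tau\le H/\tau$. With Eq.\ (\ref{brake}) we obtain
\begin{equation}
 \frac{dH}{dt}\le\frac H\tau+\iiint
 \Big[\Psi'\varphi(v)(v-w)-\kappa\Psi\,(v-w)_+^2\Big]
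 f(v)f_{\rm a}(w)\,dv\,dw\,dr .
\label{dH}
\end{equation}
The square bracket is non-positive if $v\le w$ or $n<n_0$. Otherwise let
$u=v-w>0$. Using $\varphi(v)=\varphi(w)+u$ and (\ref{psi}), we bound it by
\begin{equation}
 \Psi'\varphi(w)u-\frac{\kappa\Psi}{2}u^2
 \le\frac{\Psi'^2}{2\kappa\Psi}\,\varphi(w)^2
 \le\frac{2}{\kappa_0}\,\Psi\,\varphi(v)\varphi(w).
\label{square}
\end{equation}
This is the step which needs a pole of second order.

Integrating the flow equation over the road gives
$\frac{d}{dt}\int Q\,dr\le(V_0N-\int Q\,dr)/\tau$. Therefore
\[
 \int\varphi f_{\rm a}\,dw\le\|\omega\|_\infty\Phi,\qquad
 \Phi=\max\Big\{2V_0N,\ V_0N+\int Q(r,0)\,dr\Big\},
\]
and it follows that
\begin{equation}
 H(t)\le H(0)\,e^{C_*t},\qquad
 C_*=\frac1\tau+\frac{2\|\omega\|_\infty\Phi}{\kappa_0}.
\label{gron}
\end{equation}

It remains to turn this integral bound into a pointwise one. Let $n_*=n(r_*,t)$
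for any point $r_*$, and put $m(r)=\int_{r_*}^r\rho\,dr'$. By Eq.\ (\ref{dn}) we
have $n(r)\ge n_*-m(r)$, and by Eq.\ (\ref{ahead}) we have $m(r_*+l_1)\ge n_*$.
So the vehicles just ahead of a crowded point see a crowded road, too. Since
$\Psi$ is non-decreasing and $\Psi\ge(1-n)^{-2}$,
\[
 \frac{H}{V_0}\ge\int_{r_*}^{r_*+l_1}\!\Psi(n)\,\rho\,dr
 \ge\int_0^{n_*}\!\Psi(n_*-m)\,dm\ge\frac1{1-n_*}-1 .
\]
Together with Proposition \ref{loc}, this proves:

\begin{theorem}\label{main}
Let $\kappa(n)\ge\kappa_0(1-n)^{-2}$ near $n=1$. Then the solution of Eq.\
(\ref{kin}) exists for all times, and
\begin{equation}
 n(r,t)\le1-\frac{1}{1+H(0)\,e^{C_*t}/V_0}<1 .
\label{bound}
\end{equation}
In particular, the packing constraints (\ref{pack}) always hold, and Lipschitz
data never develop a shock.
\end{theorem}

The estimate uses only the two balance equations (\ref{macro}). Any further
braking, for example in response to vehicles at a velocity-dependent distance,
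increases ${\cal B}$ and leaves it intact. For the same reason it holds for {\em
macroscopic} models in which $f$ in Eqs.\ (\ref{ahead}) and (\ref{brake}) is
replaced by a prescribed distribution on $v\ge0$ with moments $\rho$, $Q$, and
$\rho\Theta$.

The Gaussian closure needs an extra argument, because it contains negative
velocities. Suppose $V\ge0$ and $\Theta=AV^2$ with a bounded prefactor $A$. Let
$u=V-V_{\rm a}$, and let $X$ be a standard normal variable. By Jensen's
inequality in $w$, the velocity integral in (\ref{dH}) is at most
$\rho\rho_{\rm a}$ times
\begin{equation}
 \Psi'\,[\varphi(V)u+\Theta]-\kappa\Psi\,{\rm E}(u+\sqrt\Theta X)_+^2 .
\label{gauss}
\end{equation}
Note that $\Psi'/(\kappa\Psi)$ is as small as we like if $n_0$ is close to 1.
\begin{itemize}
\item For $u\ge0$, the expectation is at least $(u^2+\Theta)/2$, and
$\varphi(V)u=\varphi(V_{\rm a})u+u^2$. Completing the square as in
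(\ref{square}) bounds (\ref{gauss}) by
$(4/\kappa_0)\Psi\varphi(V)\varphi(V_{\rm a})$.
\item For $u<0$, the square bracket is at most $\Theta-V|u|$, which is positive
only if $|u|<\sqrt{A\Theta}$. The expectation is then at least
$\Theta\,{\rm E}(X-\sqrt A)_+^2$, so (\ref{gauss}) is non-positive.
\end{itemize}
The rest of the proof is unchanged.

\begin{corollary}
Let $\kappa$ be as in Theorem \ref{main}. Close Eqs.\ (\ref{macro}),
(\ref{ahead}), and (\ref{brake}) by any distribution on $v\ge0$, or by a
Gaussian with $\Theta=AV^2$ and bounded $A$. Then every weak solution with
bounded moments, $V\ge0$, and $n<1$ obeys an estimate of the form (\ref{bound})
as long as it exists.
\end{corollary}

\subsection{Weaker singularities}\label{creep}

We now assume $\int_0^1\sqrt\kappa\,dn<\infty$. We also assume that drivers
respect a {\em top speed} $v_{\max}\ge V_0$, that is, ${\cal D}(v)=0$ for
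$v\ge v_{\max}$. Velocities which start below $v_{\max}$ then cannot exceed it,
and ${\cal D}\le2\sigma v$ for some $\sigma>0$. The case ${\cal D}=0$ is
included.

{\em Creeping.} Consider a test vehicle with $v_0=V_0$ whose total braking rate
is at most $\mu v$. Define $\gamma>0$ by $\sigma\gamma^2+\gamma/\tau=\mu$, and
let $\psi=e^{-3\mu r}(1+e^{-\gamma v})$. A braking event raises the second factor
by at most 1. The generator of the process, applied to $\psi$, is therefore at
most
\[
 e^{-3\mu r}\Big[-3\mu v-\frac{\gamma V_0}{\tau}e^{-\gamma v}
 +\Big(\frac\gamma\tau+\sigma\gamma^2\Big)v+\mu v\Big]
 =-e^{-3\mu r}\Big[\mu v+\frac{\gamma V_0}{\tau}e^{-\gamma v}\Big].
\]
The last bracket is at least $\sigma\gamma$ for $v\ge1/\gamma$, and at least
$\gamma V_0/(3\tau)$ for $v\le1/\gamma$. With
$c_1=\frac12\min\{\sigma,V_0/(3\tau)\}$, it follows that $e^{c_1\gamma t}\psi$
is a supermartingale. By Markov's inequality, for any initial velocity,
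\begin{equation}
 {\rm Prob}\{\mbox{the vehicle advances at most $y$ in the time $\Delta$}\}
 \le2\,e^{3\mu y-c_1\gamma\Delta}.
\label{prog}
\end{equation}

{\em Initial state.} Let $b=\rho_{\max}/2$. A {\em queue} with $v=v_0=0$ has the
density $b$ on $[l_0,l_0+l_1]$. These vehicles never move. {\em Followers} with
$v=0$ and $v_0=V_0$ are spread uniformly over $[0,l_0/2]$. Their total number is
$1-\delta-b(s-l_0)$, where $0<\delta\le\min\{1/4,\,l_0/(8s)\}$.

Up to the time $t_1=l_0/(4v_{\max})$ the followers stay in $[0,3l_0/4]$. Their
mutual distances are below $l_0$, so they brake only for the queue, at the rate
$b\kappa(n)v$. Let $M(r,t)$ be the number of followers ahead of $r$. Then
\begin{equation}
 n(r,t)=b(s-l_0+r)+M(r,t)\qquad\mbox{for }0\le r\le l_0,\ t\le t_1 ,
\label{nM}
\end{equation}
and this is non-decreasing in $t$. The queue contributes at most $1/2$ to $n$
anywhere. Initially, $n$ decreases on $[0,l_0/2]$, because the density of the
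followers exceeds $b$. Behind the origin, $n\le n(0,0)$, because $\Omega$ is
non-increasing. Hence $\max_rn(r,0)=n(0,0)=1-\delta$, and the data are
admissible.

{\em Halving the free space.} Suppose $n(r_*,t)\ge1-\epsilon$ for some
$r_*\in[0,l_0]$ and $0<\epsilon\le\delta$. Then $M(r_*,t)>0$, so
$r_*\le3l_0/4$. Define
\[
 y=\frac\epsilon b\le\frac{l_0}4,\qquad
 \mu=b\max\Big\{\kappa\Big(1-\frac\epsilon2\Big),\frac1\epsilon\Big\},\qquad
 \Delta(\epsilon)=\frac{3\mu y+\ln(4/\epsilon)}{c_1\gamma}.
\]
Assume that the solution exists up to $t+\Delta\le t_1$. We claim that by then
$n\ge1-\epsilon/2$ somewhere in $[0,l_0]$.

If not, all followers brake at a rate of at most $\mu v$ during $[t,t+\Delta]$.
By (\ref{prog}), all but a fraction $\epsilon/2$ of those ahead of $r_*$ advance
by more than $y$. As $M\le1$, this gives
$M(r_*+y,t+\Delta)\ge M(r_*,t)-\epsilon/2$. Eq.\ (\ref{nM}) then yields
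\[
 n(r_*+y,t+\Delta)\ge n(r_*,t)+by-\epsilon/2\ge1-\epsilon/2,
\]
which is a contradiction.

{\em Summation.} Since $\mu\ge b$, the ratio $\gamma/\sqrt\mu$ is bounded below.
Thus
\[
 \Delta(\epsilon)\le C\Big[\epsilon\sqrt{\kappa(1-\epsilon/2)}
 +\sqrt\epsilon\,\ln(4/\epsilon)\Big],
\]
with $C$ independent of $\epsilon$ and $\delta$. We apply the claim successively
with $\epsilon_j=2^{-j}\delta$. By the monotonicity of $\kappa$,
\[
 \sum_{j\ge0}\Delta(\epsilon_j)\le
 4C\int_{1-\delta/2}^1\!\sqrt\kappa\,dn+C'\sqrt\delta\,\ln(4/\delta).
\]
For small $\delta$ this sum is less than $t_1$. A solution with $n<1$ cannot
exist beyond it, which proves:

\begin{theorem}\label{sharp}
Let the noise respect a top speed, and let $\int_0^1\sqrt\kappa\,dn<\infty$.
Then there are admissible data, with all vehicles initially at rest, for which
$t_*<\infty$. Consequently, if $\kappa$ is comparable to $(1-n)^{-\nu}$ near
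$n=1$, then all solutions stay below full occupancy for all times if and only if
$\nu\ge2$.
\end{theorem}

In particular, the hard-rod factor $1/(1-n)$ is too weak, and the exponent of
the GKT model is the smallest safe one. This does not contradict Ref.\
\cite{BK}, whose gradient expansion leads to a different equation. Nor does it
decide the case of the velocity-dependent $s$ used in Ref.\ \cite{H96}.

\subsection{Stability of homogeneous traffic}\label{stab}

We return to the setting (\ref{feller}), with a continuously differentiable
$\kappa$. In what follows, $P$, $V$, $\Theta$, and $\gamma$ are the equilibrium
quantities of Sec.\ \ref{imp}. We abbreviate $\av g=\int g\,dv$ and
\[
 \zeta=\frac{n\kappa'(n)}{\kappa(n)},\qquad q=\frac{V_0-V}{2V_0-V},\qquad
 s_1=\frac1s\int y\,\Omega(y)\,dy .
\]
Differentiation of Eq.\ (\ref{equil}) gives the {\em kinematic wave speed}
\begin{equation}
 c=\frac{d(\rho V)}{d\rho}=V-(1+\zeta)\,qV .
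\label{c}
\end{equation}

Insert $f=\rho[P+g(v)e^{ikr+\lambda t}]$ into Eq.\ (\ref{kin}), linearize, and
use $J(g,P)+J(P,g)=(V-v)g+P(\av{vg}-v\av g)$. This leads to
$\lambda g={\cal M}(k)g$, where
\begin{align}
 {\cal M}(k)g={}&{\cal A}g-ikvg+\mu P\big(\av{vg}-v\av g\big)\nonumber\\
 &+\mu(\hat\omega-1)J(P,g)+\mu\zeta\,\frac{\hat\Omega}{s}\,\av g\,(V-v)P .
\label{M}
\end{align}
Here ${\cal A}={\cal L}+\mu(V-v)$ and $\hat\omega=\int\omega(y)e^{iky}dy$, and
$\hat\Omega$ is defined in the same way. Integration over $v$ gives
$\av{{\cal M}(k)g}=-ik\av{vg}$.

{\em Spectral setting.} Let $P_0$ be the Gamma distribution (\ref{equil}) with
mean $V_0$. We work in $L^2(dv/P_0)$, with scalar product $(\cdot,\cdot)$, where
${\cal L}$ with zero flux at $v=0$ is self-adjoint. Since
$P/P_0\propto e^{-\gamma v}$, we find
\[
 {\cal A}(Pu)=P\,[\sigma vu''+(V_0/\tau-\Gamma v)u'],\qquad
 \Gamma=1/\tau+2\sigma\gamma .
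\]
This is the Laguerre operator. So ${\cal A}$ is self-adjoint, with the simple
eigenvalues $0,-\Gamma,-2\Gamma,\dots$ and the ground state $P$. The same holds
for ${\cal L}$ with $1/\tau$ and $P_0$ in place of $\Gamma$ and $P$.

By the three-term recurrence of the Laguerre polynomials, multiplication by $v$
is bounded relative to ${\cal A}$ and ${\cal L}$, both as an operator and as a
form. The remaining terms of Eq.\ (\ref{M}) are bounded uniformly in real $k$.
Indeed, $\av{|g|}$ and $\av{v|g|}$ are controlled by the norm of $g$, and
$|J(P,g)|\le V|g|+vP\av{|g|}$. Hence ${\cal M}(k)$, defined by its form, has a
compact resolvent and depends analytically on $k$ near $0$.

{\em Long waves.} Differentiating the equilibrium condition with respect to
$\rho$ shows that ${\cal M}(0)$ annihilates
\[
 g_0=\frac{\partial(\rho P)}{\partial\rho}
 =P+(c-V)\frac{\partial P}{\partial V},\qquad
 \frac{\partial P}{\partial V}=\frac{v-V}{\Theta}P=-\frac{\partial_v(vP)}{V}.
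\]
Note that $\av{g_0}=1$. On the invariant subspace $\av g=0$ we have
${\cal M}(0)g={\cal A}g+\mu\av{vg}P$. Orthogonal projection maps this subspace
bijectively onto $P^\perp$ and turns ${\cal M}(0)$ into ${\cal A}$. Therefore
${\cal M}(0)$ is similar to ${\cal A}$.

Because ${\cal M}(k)-{\cal M}(0)$ has the relative bound $O(k)$, analytic
perturbation theory \cite{Kato} applies. For small $k$ there is exactly one
eigenvalue with ${\rm Re}\,\lambda\ge-\Gamma/2$, and it is analytic in $k$.
Write its eigenfunction as $g=g_0+ikg_1+O(k^2)$, with $\av g=1$. Then
$\lambda=-ik\av{vg}=-ikc-Dk^2+O(k^3)$, where $D=-\av{vg_1}$. The terms of first
order in the eigenvalue equation are
\begin{equation}
 (v-c)g_0={\cal A}g_1-\mu DP+\mu sJ(P,g_0)+\mu\zeta s_1(V-v)P .
\label{first}
\end{equation}

We multiply this by $e^{-\gamma v}/\av{e^{-\gamma v}P}$ and integrate, which
removes ${\cal A}g_1$. The distribution $\pi\propto e^{-\gamma v}P$ is again of
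Gamma type, with mean $(1-q)V$ and variance $(1-q)^2\Theta$. With Eq.\
(\ref{c}), the left-hand side becomes $qVZ$, where
\begin{equation}
 Z=\zeta(1+\zeta)\frac{q^2}{\alpha}+\zeta-(1+\zeta)(1-q)^2 .
\label{Z}
\end{equation}
The function $(V-v)P=J(P,P)$ gives $qV$. For $J(P,\partial P/\partial V)$ we use
\[
 \av{e^{-\gamma v}J(P,g)}
 =\iint(v-w)_+\,(e^{-\gamma w}-e^{-\gamma v})\,P(v)g(w)\,dv\,dw
\]
and integrate by parts in $w$. The result is $-B$, with
\begin{equation}
 B=\frac1V\iint_{w<v}w\,\big[1-e^{-\gamma(v-w)}+\gamma(v-w)\big]\,
 P(v)\,\pi(w)\,dv\,dw .
\label{B}
\end{equation}
Bounding the bracket by $1+\gamma v$ shows $0<B\le(1-q)(1+\gamma V)$. Collecting
terms, we obtain the exact {\em diffusion coefficient}
\begin{equation}
 D=qV\Big(S-\frac Z\mu\Big),\qquad S=s+(1+\zeta)Bs+\zeta s_1>0 .
\label{D}
\end{equation}
Anticipation enters through $S$ and is stabilizing. The density dependence of
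the interaction rate can make $Z$ positive and is then destabilizing.

{\em Short waves.} Write ${\cal M}(k)={\cal L}-(\mu+ik)v+{\cal K}$, where
${\cal K}$ is bounded uniformly in $k$. A normalized eigenfunction satisfies
\begin{equation}
 -({\cal L}g,g)\le\|{\cal K}\|-{\rm Re}\,\lambda .
\label{en}
\end{equation}
For any fixed $R$, those with ${\rm Re}\,\lambda\ge-R$ therefore lie in a compact
set. Suppose they existed for a sequence $|k_j|\to\infty$. We may assume
$g_j\to g\ne0$. Pair the eigenvalue equation with a smooth function of compact
support in $(0,\infty)$ and divide by $k_j$. This shows that
$(v-i\lambda_j/k_j)g_j\to0$ as a distribution. If $\lambda_j/k_j$ is unbounded,
then $g=0$. Otherwise $(v-z)g=0$ for some number $z$, and again $g=0$. So no
such sequence exists.

{\em Dependence on the density.} We now choose $\kappa$ as in Eq.\ (\ref{gkt}),
so that $\zeta=(1+n)/(1-n)$.

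For $\rho\to0$ we have $\mu\to0$, $\|{\cal K}\|\to0$, and
$D\to\alpha\tau V_0^2>0$. Suppose there were eigenvalues with
${\rm Re}\,\lambda_j\ge0$ and $k_j\ne0$ along a sequence $\rho_j\to0$. The
short-wave argument shows that $k_j$ is bounded. By (\ref{en}), $g_j\to P_0$ up
to a phase. The eigenvalue equation then gives $(\lambda_j+ik_jv)P_0\to0$ as a
distribution, so $k_j\to0$ and $\lambda_j\to0$. Thus $\lambda_j$ is the
long-wave eigenvalue. Its expansion is uniform for small $\rho$, because
${\cal M}(k)$ tends to ${\cal L}-ikv$ as a relatively bounded perturbation.
Hence ${\rm Re}\,\lambda_j<0$ for large $j$, a contradiction.

For $\rho\to\rho_{\max}$, both $Z$ and $\mu$ grow like $(1-n)^{-2}$, while
$S\ge\zeta s_1$ diverges. So $D>0$ again. Finally, at fixed density, $V$, $S$,
and $Z$ do not depend on $\tau$, whereas $1/\mu=\tau\alpha V^2/(V_0-V)$.
Altogether we have shown:

\begin{theorem}\label{spec}
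Assume (\ref{feller}) and $0<\rho<\rho_{\max}$. For small $k$, the eigenvalue
with the largest real part is $\lambda=-ikc-Dk^2+O(k^3)$, with $c$ and $D$ given
by Eqs.\ (\ref{c}) and (\ref{D}). For $|k|\to\infty$, the largest real part tends
to $-\infty$. For the interaction factor (\ref{gkt}), all modes with $k\ne0$
decay at small densities, and long waves decay near $\rho_{\max}$. In general,
long waves decay if $Z\le0$. If $Z>0$, they decay for $\tau<\tau_{\rm c}$ and
grow for $\tau>\tau_{\rm c}$, where
\begin{equation}
 \tau_{\rm c}=\frac{(V_0-V)\,S}{\alpha V^2Z}.
\end{equation}
\end{theorem}

The instability occurs for parameters of realistic size. Take $V_0=30$\,m/s,
$s=6.25$\,m, $T=1.8$\,s, $\tau=30$\,s, $\alpha=0.04$, and $l_1\le2s$, so that
$s_1\le s$. At $V=V_0/2$, Eq.\ (\ref{fd}) gives $\rho\approx22.5$ vehicles/km.
Then $q=1/3$, $\zeta\approx1.33$, $\gamma V=12.5$, and $1/\mu=18$\,m. It follows
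that $Z\approx8.87$ and $B\le9$, so $Z/\mu>159$\,m while $S<146$\,m. Thus $D<0$.

For the model (\ref{kin}) with (\ref{feller}) and (\ref{gkt}), the criteria of
the Introduction now stand as follows:
\begin{itemize}
\item Velocities are non-negative. The equilibrium velocity and variance
decrease with density and vanish at $\rho_{\max}$ (Propositions \ref{loc} and
\ref{eq}).
\item The occupancy stays below 1 for all admissible data (Theorem \ref{main}).
\item No shocks form, and the macroscopic diffusion coefficient (\ref{D})
follows from the model.
\item For sufficiently large $\tau$, long waves grow on a set of densities which
is bounded away from $0$ and $\rho_{\max}$. They travel backwards relative to the
vehicles, since $c<V$. The short-wave instability of Ref.\ \cite{H96} is absent
(Theorem \ref{spec}).
\end{itemize}

\section{Summary and Outlook}

A diverging interaction rate does not by itself keep dense traffic below full
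occupancy. Vehicles accelerate again after each braking event and can creep into
the singularity. We have proved that a pole of second order prevents this, for
the kinetic equation and as an a priori estimate for its closures, and that no
pole of lower order does. With a square-root noise, the same equation has the
GKT equilibrium as an exact solution, and it has an explicit threshold for the
growth of long waves.

The results have limits. The interaction distance is distributed and does not
depend on velocity, so our equation is not identical to those of Refs.\
\cite{H96,THH}, and we have not compared it with data. The margin in
(\ref{bound}) decreases exponentially in time, at a rate which depends on the
number of vehicles. Theorem \ref{sharp} requires a top speed and starts from a
nearly full road. Intermediate wavelengths are controlled only at low densities.

It remains open whether $\int^1\!\sqrt\kappa\,dn=\infty$ already suffices for
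global existence. A bound which is uniform in time, and a velocity-dependent
occupancy, are natural next steps.

\end{document}
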